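\documentclass[12pt,reqno]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[Vanishing diffusivity in run-and-tumble models]{A short proof of the vanishing diffusivity limit in run-and-tumble models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

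\begin{abstract}
Self-propelled particles with small diffusivity $\kappa$ collect at a wall in a layer of width $O(\kappa)$. For a family of nonlinear 1D run-and-tumble models on the half-line, a recent theorem of Albritton, Ohm, and Yastrzhembskiy states that this layer becomes a point mass as $\kappa \to 0$, with convergence rate $\kappa^{1-\theta}$ for every $\theta>0$. We give a short proof of this theorem, with the sharper rates $\kappa$ for linear tumbling and $\kappa\log(1/\kappa)$ for nonlinear tumbling. In place of gluing inner and outer expansions, we add explicit decaying correctors to the limiting solution. For nonlinear tumbling, the stability of the layer follows from the fact that its profile increases with the mass it holds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The prototype for the equations in this paper is the telegrapher system with diffusion on the half-line $\R_+ = \{x>0\}$:
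\[
\p_t c_\pm \pm \p_x c_\pm = \kappa \p_x^2 c_\pm \pm (c_- - c_+) \, , \qquad (\pm 1 - \kappa \p_x) c_\pm \big|_{x=0} = 0 \, .
\]
It describes agents that run to the right ($c_+$) or to the left ($c_-$), reverse direction at random, and cannot cross the wall at $x=0$. For small $\kappa$, the left-movers pile up within a distance $O(\kappa)$ of the wall. In the limit they form a point mass, and the wall becomes ``sticky'' in the sense of~\cite{Angelani}. See~\cite{Bressloff} for a stochastic view of the linear problem, and~\cite{FHMS} for a related limit in aggregation equations.

Albritton, Ohm, and Yastrzhembskiy~\cite{AOY} studied this limit for the nonlinear family
\begin{equation}\label{eq:diffusive}
\begin{aligned}
\p_t c^\kappa_\pm + \p_x \big( (V^\kappa \pm \beta_\pm) c^\kappa_\pm \big) &= \kappa \p_x^2 c^\kappa_\pm \pm f(c^\kappa_+,c^\kappa_-) \, , \\
(V^\kappa \pm \beta_\pm - \kappa \p_x) c^\kappa_\pm \big|_{x=0} &= 0 \, ,
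\end{aligned}
\end{equation}
with speeds $\beta_\pm>0$. Our purpose is to give a short proof of their main theorem. We first recall their setting, with slightly weaker assumptions.

\emph{Non-local effects.} The velocity is generated by a kernel:
\begin{equation}\label{eq:K}
V^\kappa(t,x) = \int_{\R_+} K(x,y) (c^\kappa_+ + c^\kappa_-)(t,y) \, dy \, , \qquad K \in C_b^2([0,\infty)^2) \, .
\end{equation}
Here $C^2_b$ denotes the $C^2$ functions that are bounded together with their first and second derivatives.

\emph{Nonlinear tumbling.} Agents turn at a rate set by the opposing density:
\begin{equation}\label{eq:r}
f(c_+,c_-) = c_- r(c_+) - c_+ r(c_-) \, , \qquad r \in C_b^2([0,\infty)) \, , \quad r>0 \, .
\end{equation}
We extend $r$ to a positive function in $C_b^2(\R)$.

The limiting, or \emph{inviscid}, system has as unknowns two densities $u_\pm(t,x)$ and a boundary mass $b(t)$. With the notation
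\[
\mu_+ := u_+ \, dx \, , \qquad \mu_- := u_- \, dx + b \, \delta_0 \, , \qquad V := \int K(\cdot,y) \, d(\mu_+ + \mu_-)(y) \, ,
\]
and $\gamma := \beta_+ + V|_{x=0}$, $\nu := \beta_- - V|_{x=0}$, it reads
\begin{equation}\label{eq:inviscid}
\p_t u_\pm + \p_x \big( (V \pm \beta_\pm) u_\pm \big) = \pm f(u_+,u_-) \, , \qquad \dot b = (\nu u_- - \gamma u_+) \big|_{x=0} \, .
\end{equation}
It is closed by an inflow condition for $u_+$, which takes one of two forms.

\emph{Case 1. $r \equiv r_0$ is constant.} One requires
\begin{equation}\label{eq:bc1}
\gamma u_+ \big|_{x=0} = r_0 b \, , \qquad \gamma > 0 \, , \quad \nu > 0 \, .
\end{equation}

\emph{Case 2. $K(0,\cdot) \equiv 0$.} Now $\gamma = \beta_+$ and $\nu = \beta_-$, and the inflow is determined by the \emph{incoming ODE} on $\{X \geq 0\}$,
\begin{equation}\label{eq:ODE}
\gamma A' - A'' = q e^{-\nu X} r(A) \, , \qquad A'(0) = \gamma A(0) \, .
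\end{equation}
Let $q \mapsto A_q$, $0 \leq q < q^* \leq \infty$, be a curve of bounded solutions which is $C^1$ in the supremum norm. The implicit function theorem gives such a curve, and~\cite{AOY} uses its maximal continuation. With $c_\infty(q) := \lim_{X \to \infty} A_q(X)$, one requires
\begin{equation}\label{eq:bc2}
u_+ \big|_{x=0} = c_\infty(\nu b) \, , \qquad \nu b < q^* \, .
\end{equation}

An \emph{inviscid solution on $[0,T]$} is a non-negative triple $(u_\pm,b)$ with
\begin{equation}\label{eq:class}
u_\pm \in C([0,T];W^{2,1}(\R_+)) \cap C^1([0,T];W^{1,1}(\R_+)) \, , \qquad b \in C^1([0,T]) \, ,
\end{equation}
that satisfies~\eqref{eq:inviscid} and, according to the case, \eqref{eq:bc1} or~\eqref{eq:bc2}.

Distances between finite measures on $[0,\infty)$ are taken in the Fortet--Mourier norm $\norm{\sigma}_{\FM} := \sup \{ \int \phi \, d\sigma : \norm{\phi}_{W^{1,\infty}} \leq 1 \}$. For non-negative measures, convergence in this norm is equivalent to narrow convergence, that is, convergence against every bounded continuous function~\cite[Theorem 8.3.2]{Bogachev}.

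\begin{theorem}\label{thm:main}
Assume~\eqref{eq:K}--\eqref{eq:r} and either Case~1 or Case~2. Let $(u_\pm,b)$ be an inviscid solution on $[0,T]$ with initial data $(c^{\rm in}_\pm,0)$, and let $c^\kappa_\pm$ solve~\eqref{eq:diffusive} with initial data $c^{\rm in}_\pm$. Then there is a constant $C$ such that, for $0<\kappa \leq 1/2$,
\begin{equation}\label{eq:rate}
\sup_{t \in [0,T]} \norm{c^\kappa_\pm - \mu_\pm}_{\FM} \leq
\begin{cases}
C \kappa & \text{in Case 1} \, , \\
C \kappa \log (1/\kappa) & \text{in Case 2} \, .
\end{cases}
\end{equation}
In particular, $c^\kappa_\pm(t) \to \mu_\pm(t)$ narrowly for each $t \in [0,T]$, and the left-hand side of~\eqref{eq:rate} is at most $C_\theta \kappa^{1-\theta}$ for all $\theta \in (0,1]$ and $\kappa>0$.
\end{theorem}

This contains~\cite[Theorem 1.1]{AOY}. There, the rate $\kappa^{1-\theta}$ is asserted for each $T<T^*$, where $T^*$ is by definition the supremum of the times up to which an inviscid solution of class~\eqref{eq:class} exists. That $T^*>0$ for compatible data is a separate statement \cite[Proposition 2.2]{AOY}, which we neither use nor reprove. No result of~\cite{AOY} enters the proof below.

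The argument rests on two observations. The first is that no matching region is needed. We add to the inviscid solution correctors that decay exponentially in $X = x/\kappa$, and we keep the inviscid velocity $V$ in their equations. Then all corrector errors have the form (bounded function)$\,\times\,$(decaying function of $X$), and so have size $O(\kappa)$ in $L^1$. In Case~1 the corrector is a single exponential, and one $L^1$ estimate finishes the proof.

In Case~2, the $L^1$ estimate leaves one term with a coefficient of size $1/\kappa$, produced by tumbling inside the layer. The second observation is that $\p_q A_q$ is a positive supersolution of the linearization of~\eqref{eq:ODE}, for every $q<q^*$. The linearized operator is therefore coercive in a weighted $L^2$ space, and an energy estimate controls the remaining term.

\subsection{Discussion and further questions}\mbox{}

\emph{(i) Earlier work:} The limiting system, the leading layer profiles, the use of $L^1$ estimates, the mass variable in Case~1 (compare~\cite{Goodman}), and the use of $V|_{x=0}=0$ in Case~2 all come from~\cite{AOY}. There the inner and outer solutions are glued by a cutoff at $x \sim \kappa^\alpha$. The resulting errors are estimated in \cite[Lemmas 2.3--2.7]{AOY} and account for the loss of $\kappa^{-\theta}$. Lemmas~\ref{lem:res2} and~\ref{lem:res1} replace that analysis. Additive correctors are a classical device, going back to Vishik and Lyusternik~\cite{VL}.

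\emph{(ii) Stability of the layer:} The proof of \cite[Proposition 3.1]{AOY} bounds the $L^1$ norm of $f(c^\kappa) - f(c^{\app})$ by a constant times that of $c^\kappa - c^{\app}$. However, $\p f/\p c_+ = c_- r'(c_+) - r(c_-)$ is in general of size $1/\kappa$ in the layer, so bounds on $r$ and its derivatives do not make this constant uniform in $\kappa$. Our energy estimate supplies the argument needed at this point. A stability requirement is to be expected from the general theory of viscous layers~\cite{GR}. The link between regularity of a solution branch and its stability is known for $-\Delta u = \lambda g(u)$ in bounded domains; see~\cite{KC,CR} and especially~\cite{CEP}. We combine it with Picone's identity~\cite{Picone} and with exponential weights in the spirit of Sattinger~\cite{Sattinger}.

\emph{(iii) Remaining cases:} As in~\cite{AOY}, we do not treat nonlinear tumbling together with $V|_{x=0} \neq 0$, nor what happens once $\nu b$ reaches $q^*$. The logarithm in~\eqref{eq:rate} enters only through~\eqref{eq:log}, and we do not claim that it is sharp.

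\section{Construction of the approximate solutions}
\label{sec:approx}

We fix an inviscid solution on $[0,T]$ and let $\kappa \leq 1/2$. Implied constants may depend on this solution and on $T$, $K$, $r$, $\beta_\pm$, and the curve $A_q$, but never on $\kappa$ or $t \in [0,T]$. We write $\norm{\cdot}_1$ for the norm of $L^1(\R_+,dx)$. Functions of $X$ are evaluated at $X = x/\kappa$, and a prime on them denotes $\p_X$. By~\eqref{eq:K} and~\eqref{eq:class}, the functions $u_\pm$, $\p_x u_\pm$, $V$, $\p_x V$, and $\p_x^2 V$ are bounded, and $u_\pm$, $V$, and $\p_x V$ have $C^1$ traces at $x=0$. We set
\[
\cL_\pm w := \p_t w + \p_x \big( (V \pm \beta_\pm) w - \kappa \p_x w \big) \, ,
\]
and write $\cL^\kappa_\pm$ for the same operator with $V^\kappa$ in place of $V$.

\subsection{The incoming ODE}

Case~2 requires two facts about the curve $A_q$, which we prove in Section~\ref{sec:ODE}. Let
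\[
\Theta_q := A_q - c_\infty(q) \, , \qquad P_q := q e^{-\nu X} r'(A_q) \, , \qquad a := \tfrac12 \min(\gamma,\nu) \, .
\]

\begin{proposition}\label{pro:ODE}
Let $\bar q < q^*$. The following hold uniformly for $q \in [0,\bar q]$.

(i) We have $A_0 = 0$. The limit $c_\infty(q)$ exists, $c_\infty$, $\Theta_q$, and $\Theta_q'$ are $C^1$ in $q$, and
\[
|\Theta_q| + |\Theta_q'| + |\Theta_q''| + |\p_q \Theta_q| + |\p_q \Theta_q'| \lesssim e^{-\nu X} \, .
\]

(ii) There are $M,c_0>0$ such that, with $\omega := e^{-aX} + M e^{-\gamma X}$, every $z \in H^1(\R_+)$ satisfies
\[
Q(z) := \int_0^\infty \big[ (\omega z)' (z' - \gamma z) - \omega P_q z^2 \big] \, dX \geq c_0 \Big( \int_0^\infty \omega z^2 \, dX + \sup_{X \geq 0} \omega z^2 \Big) \, .
\]
\end{proposition}

\subsection{Approximate solution with nonlinear tumbling (Case 2)}

Let $q(t) := \nu b(t)$ and $\bar q := \max_{[0,T]} q < q^*$. We abbreviate $A = A_{q(t)}$ and $\Theta = \Theta_{q(t)}$. Define
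\begin{equation}\label{eq:capp}
\boxed{\; c^{\app}_+ := u_+ + \Theta \, , \qquad c^{\app}_- := u_- + \ell + B \, , \;}
\end{equation}
where $\ell := \kappa^{-1} q e^{-\nu X}$ carries the mass $b$, and $B(t,X)$ solves
\begin{equation}\label{eq:B}
B' + \nu B = F := \big( \p_x V(t,0) \, q X - \dot b \big) e^{-\nu X} + \gamma \Theta - \Theta' \, , \qquad B(t,0) = 0 \, .
\end{equation}

\begin{lemma}[Residual bounds for $c^{\app}_\pm$]\label{lem:res2}
We have
\begin{gather}
\cL_\pm c^{\app}_\pm = \pm \big( f(u_+,u_-) + \ell \, r(A) \big) + R_\pm \, , \qquad \norm{R_\pm}_1 \lesssim \kappa \, , \label{eq:res} \\
(\pm \beta_\pm - \kappa \p_x) c^{\app}_\pm \big|_{x=0} = - \kappa \p_x u_\pm \big|_{x=0} \, , \label{eq:resflux} \\
\norm{c^{\app}_\pm}_1 + \norm{\min(x,1) \, \p_x c^{\app}_\pm}_1 \lesssim 1 \, , \qquad \norm{\Theta}_1 + \norm{B}_1 + \norm{c^{\app}_\pm - \mu_\pm}_{\FM} \lesssim \kappa \, . \label{eq:size}
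\end{gather}
\end{lemma}

\begin{proof}
Call a function \emph{localized} if it is $O((1+X)^k e^{-\nu X})$ for some $k$. Such a function has $L^1(dx)$ norm $O(\kappa)$. By~\eqref{eq:inviscid} and~\eqref{eq:bc2}, $b \in C^2([0,T])$. Proposition~\ref{pro:ODE}(i) then shows that $F$, $F'$, and $\p_t F$ are localized. Since $B = \int_0^X e^{-\nu(X-Y)} F \, dY$, it follows that $G$, $G'$, $G''$, and $\p_t G$ are localized for both $G = \Theta$ and $G = B$. So is $\p_x(VG)$, because $|V| \lesssim \kappa X$. Hence, with $\simeq$ denoting equality up to localized terms,
\begin{align*}
\cL_+ \Theta &\simeq \kappa^{-1} (\gamma \Theta - \Theta')' = \ell \, r(A) \, , \\
\cL_- B &\simeq - \kappa^{-1} (\nu B + B')' = -\kappa^{-1} F' \, , \\
\cL_- \ell = \p_t \ell + \p_x (V \ell) &\simeq \kappa^{-1} \big[ \big( \p_x V(t,0) \, q X - \dot b \big) e^{-\nu X} \big]' \, .
\end{align*}
The first line uses~\eqref{eq:ODE}. The third uses that $W := V - x \, \p_x V(t,0)$ satisfies $|W| \lesssim x^2$ and $|\p_x W| \lesssim x$, so that $\p_x(W\ell)$ is localized. By the definition of $F$, the last two lines add up to $\cL_-(\ell + B) \simeq - \ell \, r(A)$. Since $\cL_\pm u_\pm = \pm f(u_+,u_-) - \kappa \p_x^2 u_\pm$, we obtain~\eqref{eq:res}.

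At $x=0$, \eqref{eq:ODE} and~\eqref{eq:bc2} give $\gamma \Theta - \Theta' = -\gamma c_\infty(q) = -\gamma u_+$, and then $F = -\dot b - \gamma u_+ = -\nu u_-$ by~\eqref{eq:inviscid}. Together with $(\nu + \kappa \p_x) \ell = 0$, these identities give~\eqref{eq:resflux}. Finally, \eqref{eq:size} follows from $\norm{\ell}_1 = \norm{x \p_x \ell}_1 = b$ and $\norm{\ell - b \delta_0}_{\FM} \leq \norm{x \ell}_1 = \kappa b/\nu$.
\end{proof}

\subsection{Approximate solution with linear tumbling (Case 1)}

Here we use the mass variables $m^\kappa_\pm := \int_0^x c^\kappa_\pm \, dy$ and $m_\pm := \mu_\pm([0,x])$. Integrating \eqref{eq:diffusive} and~\eqref{eq:inviscid} over $(0,x)$ and using the boundary conditions, we find, for $x>0$,
\begin{align}
\p_t m^\kappa_\pm + (V^\kappa \pm \beta_\pm) \p_x m^\kappa_\pm - \kappa \p_x^2 m^\kappa_\pm &= \pm r_0 (m^\kappa_- - m^\kappa_+) \, , \label{eq:mk} \\
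\p_t m_\pm + (V \pm \beta_\pm) \p_x m_\pm &= \pm r_0 (m_- - m_+) \, . \label{eq:m}
\end{align}
At the wall, $m^\kappa_\pm = m_+ = 0$ while $m_- = b$. We remove this one mismatch by setting
\begin{equation}\label{eq:mapp}
\boxed{\; m^{\app}_+ := m_+ \, , \qquad m^{\app}_- := m_- - \lambda \, , \qquad \lambda := b(t) e^{-\nu(t) X} \, . \;}
\end{equation}

\begin{lemma}[Residual bounds for $m^{\app}_\pm$]\label{lem:res1}
We have
\[
\p_t m^{\app}_\pm + (V \pm \beta_\pm) \p_x m^{\app}_\pm - \kappa \p_x^2 m^{\app}_\pm = \pm r_0 (m^{\app}_- - m^{\app}_+) + R^m_\pm \, ,
\]
where $\norm{R^m_\pm}_1 + \norm{\lambda}_1 \lesssim \kappa$.
\end{lemma}

\begin{proof}
By~\eqref{eq:m} and the identity $\nu \p_x \lambda + \kappa \p_x^2 \lambda = 0$,
\[
R^m_+ = r_0 \lambda - \kappa \p_x u_+ \, , \qquad R^m_- = - r_0 \lambda - \kappa \p_x u_- - \p_t \lambda - (V - V|_{x=0}) \p_x \lambda \, .
\]
Since $b,\nu \in C^1([0,T])$ and $\nu_0 := \min \nu > 0$, each term containing $\lambda$ is $O((1+X) e^{-\nu_0 X})$.
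\end{proof}

\section{Error estimates and proof of Theorem~\ref{thm:main}}
\label{sec:error}

For fixed $\kappa$, the system~\eqref{eq:diffusive} is semilinear and uniformly parabolic. We use the standard facts that its solution is global and non-negative, conserves the total mass, and belongs to\footnote{Use Duhamel's formula for the Neumann heat semigroup, with source $\pm f - \p_x j_\pm - j_\pm(0) \delta_0$, where $j_\pm = (V^\kappa \pm \beta_\pm) c^\kappa_\pm$. The source is a locally Lipschitz map from $W^{1,1}$ to finite measures, and the semigroup maps measures to $W^{1,1}$ with norm $O(1+t^{-1/2})$. A contraction gives a local solution in $C_t W^{1,1}$. It is H\"older continuous in $t>0$, which yields~\eqref{eq:reg} as in~\cite[Chapter 3]{Henry}. By Lemma~\ref{lem:L1} and $(\sgn c_+ - \sgn c_-) f \leq 0$, the norm $\sum_\pm \norm{c^\kappa_\pm}_1$ does not increase. As the mass is conserved, this forces $c^\kappa_\pm \geq 0$. It also makes the source grow at most linearly in $W^{1,1}$, so the solution is global.}
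\begin{equation}\label{eq:reg}
C([0,T];W^{1,1}) \cap C^1((0,T];L^1) \cap C((0,T];W^{2,1}) \, .
\end{equation}
Let $D(t) := \sum_\pm \norm{c^\kappa_\pm - \mu_\pm}_{\FM}$. Since $K(x,\cdot)$ and $\p_x K(x,\cdot)$ are bounded in $W^{1,\infty}$,
\begin{equation}\label{eq:V}
\norm{c^\kappa_\pm}_1 + \norm{V^\kappa}_{W^{1,\infty}} \lesssim 1 \, , \qquad \norm{V^\kappa - V}_{W^{1,\infty}} \lesssim D \, .
\end{equation}
Both cases use the usual $L^1$ inequality, with the convention $\sgn 0 = 0$.

\begin{lemma}\label{lem:L1}
Let $v \in C([0,T];W^{1,\infty})$, and let $w$ of class~\eqref{eq:reg} solve $\p_t w + \p_x J = h$ with $J = vw - \kappa \p_x w$. If $\norm{h}_1$ and $J|_{x=0}$ are bounded in time, then
\[
\norm{w(t)}_1 \leq \norm{w(0)}_1 + \int_0^t \Big( \int_{\R_+} h \sgn w \, dx + (J \sgn w) \big|_{x=0} \Big) \, ds \, .
\]
\end{lemma}

\begin{proof}
With $\eta(s) = \sqrt{s^2+\delta^2} - \delta$, we have $\eta'' \geq 0$, and so
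\[
\frac{d}{dt} \int \eta(w) \, dx \leq \int \eta'(w) h \, dx + \eta'(w) J \big|_{x=0} + \int w \eta''(w) \, v \, \p_x w \, dx \, .
\]
Integrate in time and let $\delta \to 0$. The last term disappears by dominated convergence, since $|s \eta''(s)| \leq 1$ and $s \eta''(s) \to 0$ for each $s$.
\end{proof}

\begin{proposition}[Error estimate in Case 2]\label{pro:case2}
Let $\eps := \kappa \log(1/\kappa)$, $\tc_\pm := c^\kappa_\pm - c^{\app}_\pm$, and $E(t) := \sum_\pm \norm{\tc_\pm}_1$. For all sufficiently small $\kappa$, we have $E + D \lesssim \eps$ on $[0,T]$.
\end{proposition}

\begin{proof}
By~\eqref{eq:size}, $D \lesssim E + \kappa$, so it suffices to bound $E$.

\textbf{The error equation.} Since $V^\kappa$ and $V$ vanish at $x=0$, Lemma~\ref{lem:res2} gives
\begin{equation}\label{eq:err}
\cL^\kappa_\pm \tc_\pm = \pm \ell \big( r(A + \tc_+) - r(A) \big) + h_\pm \, , \qquad (\pm \beta_\pm - \kappa \p_x) \tc_\pm \big|_{x=0} = O(\kappa) \, ,
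\end{equation}
where $h_\pm = \pm H - \p_x \big( (V^\kappa - V) c^{\app}_\pm \big) - R_\pm$ and
\begin{align*}
H &:= f(c^\kappa_+,c^\kappa_-) - f(u_+,u_-) - \ell \, r(A + \tc_+) \\
&\phantom{:}= \ell \big[ r(c^\kappa_+) - r(A+\tc_+) \big] + \big[ (c^\kappa_- - \ell) r(c^\kappa_+) - u_- r(u_+) \big] - \big[ c^\kappa_+ r(c^\kappa_-) - u_+ r(u_-) \big] \, .
\end{align*}
We claim that
\begin{equation}\label{eq:h}
\norm{h_\pm}_1 \lesssim E + \eps \, .
\end{equation}
By~\eqref{eq:V}, $|V^\kappa - V| \lesssim D \min(x,1)$ and $|\p_x (V^\kappa - V)| \lesssim D$. Thus the velocity term is $O(D)$ in $L^1$ by~\eqref{eq:size}. For $H$, note that $c^\kappa_+ - (A + \tc_+) = u_+(t,x) - u_+(t,0) = O(x)$ and $|r(u_- + \ell) - r(u_-)| \lesssim \min(1,\ell)$. As $u_\pm$, $r$, and $r'$ are bounded,
\[
|H| \lesssim x \ell + |c^\kappa_+ - u_+| + |c^\kappa_- - u_- - \ell| + \min(1,\ell) \, .
\]
The first three terms are $O(E+\kappa)$ in $L^1$. Splitting the integral at $x = \eps/\nu$ gives
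\begin{equation}\label{eq:log}
\norm{\min(1,\ell)}_1 \leq \eps/\nu + \kappa b \lesssim \eps \, ,
\end{equation}
and~\eqref{eq:h} follows.

\textbf{The $L^1$ estimate.} With $\omega$ from Proposition~\ref{pro:ODE}, define
\[
z(t,X) := \tc_+(t,\kappa X) \, , \qquad N(t)^2 := \int_0^\infty \omega z^2 \, dX \, , \qquad S(t)^2 := \sup_{X \geq 0} \omega z^2 \, .
\]
Since $b(0)=0$, we have $\tc_+ = 0$ and $\tc_- = -B$ at $t=0$. Hence $N(0) = 0$ and $E(0) \lesssim \kappa$. By Cauchy--Schwarz and $a<\nu$,
\[
\norm{\ell ( r(A + \tc_+) - r(A) )}_1 \lesssim \int_0^\infty e^{-\nu X} |z| \, dX \lesssim N \, .
\]
Applying Lemma~\ref{lem:L1} to~\eqref{eq:err}, we obtain
\begin{equation}\label{eq:E}
E(t) \lesssim \eps + \int_0^t (E + N) \, ds \, .
\end{equation}

\textbf{The energy estimate in the layer.} Multiply the equation for $\tc_+$ by $\omega \tc_+$, integrate by parts, and use $dx = \kappa \, dX$. For $t>0$, this gives
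\begin{align*}
\frac{\kappa}{2} \frac{d}{dt} N^2 + Q(z) &= \int_0^\infty \omega z \, q e^{-\nu X} \big( r(A+z) - r(A) - r'(A) z \big) \, dX \\
&\quad + \int_0^\infty V^\kappa z \, (\omega z)' \, dX + \int_0^\infty \omega \tc_+ h_+ \, dx + O(\kappa) \, \omega(0) z(t,0) \, .
\end{align*}
The first term on the right is $O(S N^2)$, by Taylor's theorem and $e^{-\nu X} \leq \omega^{1/2}$. The last two are $O(S(E+\eps))$, by~\eqref{eq:h}. In the second we integrate by parts once more. Since $|V^\kappa| \lesssim \kappa X$, $|\omega'| \leq \gamma \omega$, and $(1+X) \omega^{1/2}$ is bounded, it equals
\[
\frac12 \int_0^\infty (V^\kappa \omega' - \kappa \, \p_x V^\kappa \, \omega) z^2 \, dX = O \Big( S \kappa \int_0^\infty |z| \, dX \Big) = O(SE) \, .
\]
Now $Q(z) \geq c_0 (N^2 + S^2)$ by Proposition~\ref{pro:ODE}(ii). Absorbing $S$ by Young's inequality, we arrive at
\begin{equation}\label{eq:N}
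\frac{\kappa}{2} \frac{d}{dt} N^2 + c_0 N^2 \leq C_1 N^4 + C_1 (E+\eps)^2 \, ,
\end{equation}
with $C_1$ independent of $\kappa$.

\textbf{Conclusion.} The function $N$ is continuous and $N(0)=0$. Let $[0,T_\kappa] \subset [0,T]$ be the largest initial interval on which $C_1 N^2 \leq c_0/2$. There, \eqref{eq:N} becomes $\kappa \frac{d}{dt} N^2 + c_0 N^2 \leq 2 C_1 (E+\eps)^2$, and so
\[
N(t) \lesssim \eps + \sup_{s \leq t} E(s) \, .
\]
Inserting this in~\eqref{eq:E} and applying Gr\"onwall's inequality to $\sup_{s \leq t} E(s)$ yields $E + N \lesssim \eps$ on $[0,T_\kappa]$. For small $\kappa$, this gives $C_1 N(T_\kappa)^2 < c_0/2$, and therefore $T_\kappa = T$.
\end{proof}

\begin{proposition}[Error estimate in Case 1]\label{pro:case1}
Let $\tm_\pm := m^\kappa_\pm - m^{\app}_\pm$ and $E^m(t) := \sum_\pm \norm{\tm_\pm}_1$. Then $E^m + D \lesssim \kappa$ on $[0,T]$.
\end{proposition}

\begin{proof}
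The functions $\tm_\pm$ vanish at $t=0$ and at $x=0$. By~\eqref{eq:mk} and Lemma~\ref{lem:res1},
\begin{equation}\label{eq:errm}
\p_t \tm_\pm + (V \pm \beta_\pm) \p_x \tm_\pm - \kappa \p_x^2 \tm_\pm = \pm r_0 (\tm_- - \tm_+) - (V^\kappa - V) c^\kappa_\pm - R^m_\pm \, .
\end{equation}
Since $\p_x \tm_\pm \in C([0,T];W^{1,1})$, we may read~\eqref{eq:errm} as a linear ODE system in $t$ for $\tm_\pm$, with zero data and forcing in $C([0,T];L^1)$. Hence $\tm_\pm \in C^1([0,T];L^1)$. In particular, $m^\kappa_\pm - m_\pm$ is integrable, so its limit at $x = \infty$ is zero. For $\phi \in W^{1,\infty}$, integration by parts gives
\[
\int \phi \, d(c^\kappa_\pm - \mu_\pm) = - \int_{\R_+} \p_x \phi \, (m^\kappa_\pm - m_\pm) \, dx \, .
\]
Thus $D \leq E^m + \norm{\lambda}_1 \lesssim E^m + \kappa$.

The left-hand side of~\eqref{eq:errm} is $\cL_\pm \tm_\pm - (\p_x V) \tm_\pm$. By~\eqref{eq:V}, we conclude that $\norm{\cL_\pm \tm_\pm}_1 \lesssim E^m + \kappa$. Lemma~\ref{lem:L1}, whose boundary term vanishes here, gives $E^m(t) \lesssim \int_0^t (E^m + \kappa) \, ds$. Gr\"onwall's inequality completes the proof.
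\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{pro:case2} and~\ref{pro:case1} give~\eqref{eq:rate} for $\kappa$ below some $\kappa_0>0$. For $\kappa \geq \kappa_0$, all the asserted bounds follow from $D \lesssim 1$, which holds by conservation of mass. Finally, $\kappa \log(1/\kappa) \leq \theta^{-1} \kappa^{1-\theta}$, and narrow convergence follows because the measures are non-negative.
\end{proof}

\section{Stability of the incoming ODE}
\label{sec:ODE}

\begin{proof}[Proof of Proposition~\ref{pro:ODE}]
We drop the subscript $q$ and set $g := e^{-\nu X} r(A) > 0$ and $\psi := \p_q A$. Both $A$ and $\psi$ are bounded uniformly for $q \in [0,\bar q]$.

\textbf{Decay.} We solve~\eqref{eq:ODE} for $A'$, noting that boundedness excludes the mode $e^{\gamma X}$, and then differentiate in $q$:
\begin{equation}\label{eq:duhamel}
A'(X) = q \int_X^\infty e^{\gamma(X-Y)} g \, dY \, , \qquad \psi'(X) = \int_X^\infty e^{\gamma(X-Y)} (g + P \psi) \, dY \, .
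\end{equation}
Thus $A'$, $A''$, and $\psi'$ are $O(e^{-\nu X})$. Part (i) follows, since $A(0) = A'(0)/\gamma$ and $\Theta = -\int_X^\infty A' \, dY$. Moreover, $\psi$ has a limit at infinity and satisfies
\begin{equation}\label{eq:psi}
\gamma \psi' - \psi'' - P \psi = g \, , \qquad \psi'(0) = \gamma \psi(0) \, .
\end{equation}

\textbf{Monotonicity.} We claim that $\inf_X \psi > 0$ for every $q$. At $q=0$ we have $P=0$, so $\psi'>0$ by~\eqref{eq:duhamel} and $\psi \geq \psi(0) = \psi'(0)/\gamma > 0$. Since $\inf_X \psi$ is continuous in $q$, it suffices to show that it is never zero.

Suppose that $\inf_X \psi = 0$. If $\psi(X_0) = 0$ at a finite point, then $\psi'(X_0)=0$, by minimality if $X_0>0$ and by the boundary condition if $X_0 = 0$. Then~\eqref{eq:psi} gives $\psi''(X_0) = -g(X_0) < 0$, contradicting $\psi \geq 0$. Otherwise $\psi \to 0$ at infinity. In that case $g + P\psi = e^{-\nu X} (r(A) + q r'(A) \psi)$ is positive for large $X$, because $r(A) \to r(c_\infty) > 0$. By~\eqref{eq:duhamel}, $\psi$ then increases strictly to its limit $0$, which again contradicts $\psi \geq 0$.

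\textbf{Coercivity.} Let $Q_s$ be the form $Q$ with weight $e^{-sX}$ in place of $\omega$, so that $Q = Q_a + M Q_\gamma$. Integration by parts gives
\begin{equation}\label{eq:Qs}
Q_s(z) = \int_0^\infty e^{-sX} \Big( (z')^2 + \Big( \frac{s(\gamma-s)}{2} - P \Big) z^2 \Big) \, dX + \frac{s+\gamma}{2} z(0)^2 \, .
\end{equation}
Let $k := a(\gamma-a)/4 > 0$, and choose $L$ so that $|P| \leq k$ for $X \geq L$ and $q \leq \bar q$. Then
\begin{equation}\label{eq:Qa}
Q_a(z) \geq \int_0^\infty e^{-aX} \big( (z')^2 + k z^2 \big) \, dX - \norm{P}_{L^\infty} \int_0^L z^2 \, dX \, .
\end{equation}
The form $Q_\gamma$ controls the last integral. Indeed, by~\eqref{eq:psi}, the function $p := \psi'/\psi$ satisfies $p(0) = \gamma$ and $p' + p^2 - \gamma p = -P - g/\psi$. Expanding the square and integrating the cross term by parts, we obtain Picone's identity
\[
\int_0^\infty e^{-\gamma X} (z' - p z)^2 \, dX = Q_\gamma(z) - \int_0^\infty e^{-\gamma X} \frac{g}{\psi} \, z^2 \, dX \, .
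\]
The ratio $g/\psi$ is positive, and it is bounded below on $[0,L]$ uniformly for $q \leq \bar q$. Hence $Q_\gamma(z) \gtrsim \int_0^L z^2 \, dX$. For $M$ large, \eqref{eq:Qa} therefore gives
\[
Q(z) \geq \int_0^\infty e^{-aX} \big( (z')^2 + k z^2 \big) \, dX \, .
\]
Part (ii) follows, since $\omega \leq (1+M) e^{-aX}$ and
\[
\sup_{X \geq 0} e^{-aX} z^2 \leq \int_0^\infty \big| (e^{-aX} z^2)' \big| \, dX \lesssim \int_0^\infty e^{-aX} \big( (z')^2 + z^2 \big) \, dX \, . \qedhere
\]
\end{proof}

\end{document}
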